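# Witten's holomorphic Morse inequalities by attaching handles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the equivariant holomorphic Morse inequalities for a circle action with isolated fixed points on a compact Kähler manifold. On forms of a fixed weight, the gradient flow of the moment map acts on the Dolbeault complex, up to a scalar, by maps chain homotopic to the identity. So the textbook proof of the ordinary Morse inequalities applies. The cohomology of a sublevel set changes only at a fixed point, where a polydisc is attached, and the change is read off from a Laurent series.

## 1. Introduction

### The theorem

Let $(M,\omega)$ be a compact connected Kähler manifold of complex dimension $n$. Let $S^1$ act holomorphically on $M$, preserving $\omega$, with a finite non-empty fixed-point set $F$. Suppose the action lifts holomorphically to a holomorphic vector bundle $E$. It then acts on sections by $g\cdot\sigma=g\circ\sigma\circ g^{-1}$, and likewise on $E$-valued forms.

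Put $u=e^{i\theta}$, and let $H^q(u)$ be the character of the Dolbeault cohomology group $H^q(M,\mathcal O(E))$. For $p\in F$, let $E_p(u)$ be the character of the fibre $E_p$. Let $\lambda_1,\dots,\lambda_n\in\mathbb Z\setminus\{0\}$ be the weights of $T_pM$, and let $n_p$ be the number of negative ones. Define

$$
C_p^+(u)=E_p(u)\prod_{\lambda_k>0}\frac1{1-u^{-\lambda_k}}\prod_{\lambda_k<0}\frac{u^{-|\lambda_k|}}{1-u^{-|\lambda_k|}},
$$

$$
C_p^-(u)=E_p(u)\prod_{\lambda_k>0}\frac{u^{\lambda_k}}{1-u^{\lambda_k}}\prod_{\lambda_k<0}\frac1{1-u^{|\lambda_k|}},
$$

expanded as formal Laurent series in $u^{-1}$ and in $u$ respectively. Inequalities between series are meant coefficient by coefficient.

**Theorem** (Witten [17]; Mathai–Wu [14]).

1. *There are polynomials $Q^\pm(u,t)\ge0$ in $t$, whose coefficients are formal series, such that*
$$
\sum_{p\in F}t^{n_p}C_p^+(u)=\sum_{q=0}^n t^qH^q(u)+(1+t)Q^+(u,t),\tag{1}
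$$
$$
\sum_{p\in F}t^{n-n_p}C_p^-(u)=\sum_{q=0}^n t^qH^q(u)+(1+t)Q^-(u,t).\tag{2}
$$
2. *For each $q$,*
$$
H^q(u)\le\sum_{n_p=q}C^+_p(u)\qquad\text{and}\qquad H^q(u)\le\sum_{n-n_p=q}C^-_p(u).
$$
3. *The Atiyah–Bott formula [1] holds:*
$$
\sum_{q=0}^n(-1)^qH^q(u)=\sum_{p\in F}\frac{E_p(u)}{\prod_k(1-u^{-\lambda_k})}.
$$

In the arXiv version of [14], the last sum in part 2 is printed over $n_p=q$. This is a misprint. The inequality is deduced there from (2), and for the trivial line bundle on $\mathbb P^1$ the printed form would say $1\le u+u^2+\cdots$.

### Earlier proofs

Witten [17] derived the inequalities from supersymmetric quantum mechanics. I know of three rigorous proofs.

* **Heat kernels.** Mathai and Wu [14] localize the heat kernel of Witten's deformed Laplacian with the estimates of Bismut and Lebeau [2], and then apply Mehler's formula.
* **Small eigenvalues.** Wu and Zhang [19] compare the deformed Dirac operator with a harmonic oscillator, using rescaling and Sobolev and resolvent estimates modelled on [2]. This method was extended in [4] and [12].
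* **Cells and sheaves.** Wu [18] filters $M$ by its Białynicki-Birula cells, using the structure theory of Carrell and Sommese. He extends linear charts along the cells, computes sheaf cohomology along each locally closed cell, and assembles the results in a spectral sequence. This is related to the Grothendieck–Cousin complex [13, 7].

The last two proofs also cover non-isolated fixed points, which we do not treat. For isolated fixed points they still need, respectively, the spectral estimates and the global cells with their sheaf cohomology.

### What is new

The contribution of this paper is a simpler proof of the whole theorem. It rests on one observation, Lemma 1:

> The weight-$m$ Dolbeault cohomology of a circle-invariant open set that is preserved by the descending gradient flow does not change when the set is enlarged to another such set without reaching a new fixed point.

This is proved by differentiating a pull-back, and it does all the localization. We need no deformed operator, no estimates, no stable manifolds or cell decomposition, and no sheaves or spectral sequences. We work only with the ordinary Dolbeault complex of open subsets of $M$. The proof also gives an exact sequence for crossing a critical level (Proposition 3), and hence Morse inequalities for every regular sublevel set.

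The statement of the theorem presupposes that $H^q(M,\mathcal O(E))$ is a finite-dimensional continuous representation. Beyond this and elementary homological algebra, we quote two classical facts.

**(F) Frankel's lemma** [6]. *If $V$ generates a holomorphic circle action on a compact connected Kähler manifold that preserves $\omega$ and has a fixed point, then $i_V\omega=dh$ for a smooth real function $h$.* All the proofs above also start from this fact.

**(D) The Dolbeault lemma.** *On a product of open discs and annuli in $\mathbb C^n$, every smooth $\bar\partial$-closed $(0,q)$-form with $q\ge1$ is $\bar\partial$-exact.* The Cauchy-integral proof for polydiscs in [9, Ch. 0, §2] applies, with Laurent series in place of Taylor series. The statement is also a special case of [11, Cor. 4.2.6].

Several of the ideas used are old. Working with one weight at a time comes from [17, 14]. The induction over sublevel sets is Morse's [15], and our polydiscs are isolating blocks in the sense of Conley [5]. Formula (4) below is a form of Cartan's homotopy formula. In degree zero, Lemma 1 is the continuation of holomorphic sections along the gradient flow used by Guillemin and Sternberg [10]. Teleman [16] compares higher invariant cohomology with that of open subsets by a different route, through local cohomology. Lemma 2 is a classical computation (compare [8]), which we prove in full.

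## 2. Preliminaries

**The flow.** Let $V$ generate the circle action and let $J$ be the complex structure. The fields $V$ and $-JV$ preserve $J$, commute, and are complete. Their flows therefore extend the circle action to a holomorphic action of $\mathbb C^*$, written
$$
(\zeta,z)\mapsto e^\zeta z,\qquad \zeta=s+i\theta .
$$
The same construction lifts this action to $E$; the lifted fields are complete because they are fibrewise linear. Write $\varphi_s(z)=e^sz$ for the flow of $-JV$.

With $h$ as in (F), we have $dh(V)=0$ and $dh(-JV)=-|V|^2$. Hence:

$$
h\text{ is circle-invariant and strictly decreases along the flow on }M\setminus F.\tag{3}
$$

The Kähler form will not be used again.

**Linear coordinates.** On an invariant neighbourhood of $p\in F$, choose a holomorphic chart $\psi$ with values in $T_pM$ such that $\psi(p)=0$ and $d\psi_p=\mathrm{id}$. Choose also a holomorphic trivialization $\tau$ of $E$, with values in $E_p$, that is the identity over $p$. The averages
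$$
\int_{S^1}g^{-1}\circ\psi\circ g\,dg,\qquad \int_{S^1}g^{-1}\circ\tau\circ g\,dg
$$
are equivariant, and near $p$ they are still a chart and a trivialization.

So near $p$ the bundle is equivariantly a product with fibre $E_p$, and there are coordinates in which the circle acts by $z_k\mapsto e^{i\lambda_k\theta}z_k$. The flow is then $z_k\mapsto e^{\lambda_ks}z_k$, for as long as the orbit stays in the chart.

**Forms of one weight.** Fix $m\in\mathbb Z$. For a circle-invariant open set $U\subset M$, let $A^q(U)$ be the space of smooth $E$-valued $(0,q)$-forms $\alpha$ on $U$ of weight $m$. This means
$$
e^{i\theta}\cdot\alpha=e^{im\theta}\alpha,\qquad\text{or equivalently}\qquad (e^{i\theta})^*\alpha=e^{-im\theta}\alpha .
$$
Let $H_m^q(U)$ be the cohomology of $(A^*(U),\bar\partial)$.

The projection onto weight $m$,
$$
\Pi\alpha=\frac1{2\pi}\int_0^{2\pi}e^{-im\theta}\,(e^{i\theta}\cdot\alpha)\,d\theta,
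$$
commutes with $\bar\partial$ and with restriction. Thus $\dim H^q_m(M)$ is the coefficient of $u^m$ in $H^q(u)$. For the same reason, (D) holds within the forms of weight $m$ on invariant products in a linear chart.

For invariant open sets $U\subset U'$, define the relative group $H_m^q(U',U)$ as in de Rham theory [3, §6]. It is the cohomology of the mapping cone
$$
A^q(U')\oplus A^{q-1}(U),\qquad d(\alpha,\beta)=(\bar\partial\alpha,\ \alpha|_U-\bar\partial\beta).
$$
Pairs and triples then have the usual long exact sequences. For invariant open sets $U$ and $D$, an invariant partition of unity shows that the Mayer–Vietoris sequence
$$
0\to A^*(U\cup D)\to A^*(U)\oplus A^*(D)\to A^*(U\cap D)\to0
$$
is exact. In terms of cones, this gives *excision*: restriction is an isomorphism
$$
H_m^*(U\cup D,\,U)\cong H_m^*(D,\,U\cap D).
$$

## 3. Invariance under the flow

Call an open set $U\subset M$ *trapping* if it is circle-invariant and $\varphi_s(U)\subset U$ for all $s\ge0$. By (3), each sublevel set $M_b=\{h<b\}$ is trapping.

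**Lemma 1.** *Let $U\subset U'$ be trapping sets, and suppose every fixed point in $\overline{U'}$ lies in $U$. Then restriction $H_m^*(U')\to H_m^*(U)$ is an isomorphism.*

*Proof.* We first find $T\ge0$ with $\varphi_T(U')\subset U$. Let $z\in\overline{U'}$. The closure of its forward orbit is a compact, forward-invariant subset of $\overline{U'}$. By (3), a point where $h$ attains its minimum on this set is a fixed point, so it lies in $U$. Since $U$ is open, the orbit of $z$ enters $U$. The increasing open sets $\varphi_s^{-1}(U)$, $s\ge0$, therefore cover the compact set $\overline{U'}$, and one of them contains it.

Next let $W$ be any trapping set and let $\alpha\in A^q(W)$. The map $\mu(\zeta,z)=e^\zeta z$ is holomorphic. The lifted action identifies $\mu^*E$ holomorphically with the pull-back of $E$ under the projection $\mathbb C\times M\to M$. On $\mu^{-1}(W)$, which contains $\{\operatorname{Re}\zeta\ge0\}\times W$, write
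$$
e^{m\zeta}\mu^*\alpha=\Phi_\zeta\alpha+d\bar\zeta\wedge K_\zeta\alpha,
$$
where $\Phi_\zeta\alpha$ and $K_\zeta\alpha$ contain no $d\bar\zeta$. Thus $\Phi_\zeta=e^{m\zeta}(e^\zeta)^*$, and $K_\zeta$ lowers degree by one. Both operators commute with the circle action, so they preserve weight.

The map $\alpha\mapsto e^{m\zeta}\mu^*\alpha$ commutes with $\bar\partial$. Comparing the $d\bar\zeta$ terms in this identity gives
$$
\frac{\partial}{\partial\bar\zeta}\,\Phi_\zeta\alpha=\bar\partial K_\zeta\alpha+K_\zeta\bar\partial\alpha.\tag{4}
$$
Because $\alpha$ has weight $m$, the form $\Phi_{s+i\theta}\alpha$ does not depend on $\theta$. The left side of (4) is therefore $\frac12\partial_s\Phi_s\alpha$. Integrating from $0$ to $T$, we get
$$
\Phi_T-\mathrm{id}=\bar\partial K+K\bar\partial\quad\text{on }A^*(W),\qquad K=2\int_0^TK_s\,ds.\tag{5}
$$

Since $\varphi_T(U')\subset U$, the operator $\Phi_T=e^{mT}\varphi_T^*$ also defines a chain map $A^*(U)\to A^*(U')$. By (5) for $W=U$ and for $W=U'$, this map is a homotopy inverse to restriction. ∎

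## 4. The cohomology of a handle

Take linear coordinates at $p\in F$ and put $a=n-n_p$. Order the coordinates so that $\lambda_1,\dots,\lambda_a$ are the positive weights. Write $z=(x,y)$, where
$$
x=(z_1,\dots,z_a),\qquad y=(z_{a+1},\dots,z_n).
$$
The flow expands $x$ and contracts $y$. We use the maximum norms $|x|$ and $|y|$; an empty tuple has norm $0$. For small $0<\varepsilon<r$, put
$$
D_p=\{|x|<r,\ |y|<\varepsilon\},\qquad Y_p=\{\varepsilon<|x|<r,\ |y|<\varepsilon\}.
$$

**Lemma 2.** *The group $H_m^q(D_p,Y_p)$ vanishes for $q\ne n-n_p$. For $q=n-n_p$, its dimension is the coefficient of $u^m$ in $C_p^-(u)$.*

*Proof.* We treat the variables $z_1,\dots,z_a$ one at a time. Let $0\le j\le a$. Let $P$ be any product obtained from $D_p$ by replacing some of the discs $\{|z_k|<r\}$ with $j<k\le a$ by annuli $\{\varepsilon<|z_k|<r\}$. Put
$$
P_j=\{z\in P:\ |z_k|>\varepsilon\text{ for some }k\le j\}.
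$$
Let $N_j(P)$ be the space of holomorphic $E_p$-valued functions of weight $m$ on
$$
\{z\in P:\ |z_k|>\varepsilon\text{ for all }k\le j\}
$$
whose Laurent series contain only negative powers of each of $z_1,\dots,z_j$.

*Claim: $H_m^*(P,P_j)$ is concentrated in degree $j$, where it is isomorphic to $N_j(P)$, compatibly with restriction from one such product to a smaller one.*

For $j=0$ we have $P_0=\emptyset$, and the claim is (D). Let $j\ge1$ and put $P'=\{z\in P:|z_j|>\varepsilon\}$. Then $P_j=P_{j-1}\cup P'$ and $P_{j-1}\cap P'=P'_{j-1}$, so excision gives
$$
H_m^*(P_j,P_{j-1})\cong H_m^*(P',P'_{j-1}).
$$
By induction, the exact sequence of the triple $(P,P_j,P_{j-1})$ reduces to
$$
0\to H_m^{j-1}(P,P_j)\to N_{j-1}(P)\to N_{j-1}(P')\to H_m^j(P,P_j)\to0,
$$
and $H^*_m(P,P_j)$ vanishes in all other degrees. The middle map is restriction from the disc to the annulus in the variable $z_j$. It is injective, and Laurent expansion in $z_j$ gives
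$$
N_{j-1}(P')=N_{j-1}(P)\oplus N_j(P).
$$
All these maps commute with restriction in the later variables. This proves the claim.

Now take $j=a$ and $P=D_p$, so that $P_a=Y_p$. Choose a basis of $E_p$ consisting of weight vectors $e$, with weights $w(e)$. The monomials allowed in $N_a(D_p)$ are the $z^\nu e$ of weight $m$ with $\nu_k\le-1$ for $k\le a$ and $\nu_k\ge0$ for $k>a$. Under these sign conditions, $z^\nu e$ has weight
$$
w(e)-\sum_k\nu_k\lambda_k=w(e)+\sum_k|\nu_k|\,|\lambda_k|.
$$
So only finitely many of them have weight $m$, and those form a basis of $N_a(D_p)$. Their number is the coefficient of $u^m$ in
$$
E_p(u)\prod_{k\le a}\Big(\sum_{l\ge1}u^{l\lambda_k}\Big)\prod_{k>a}\Big(\sum_{l\ge0}u^{l|\lambda_k|}\Big)=C_p^-(u).\qquad∎
$$

## 5. Crossing a critical level

**Proposition 3.** *Let $b<c<b'$, with $[b,b']\cap h(F)=\{c\}$. There is a long exact sequence*
$$
\cdots\to L^q\to H_m^q(M_{b'})\to H_m^q(M_b)\xrightarrow{\ \delta_q\ }L^{q+1}\to\cdots\tag{6}
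$$
*in which $\dim L^q$ is the coefficient of $u^m$ in*
$$
\sum_{p\in F,\ h(p)=c,\ n-n_p=q}C_p^-(u).
$$

*Proof.* Take linear coordinates at each fixed point $p$ with $h(p)=c$. We make three choices in turn, each for all these points at once.

1. Choose $r$ so small that the closed polydiscs $\{|x|\le r,\ |y|\le r\}$ lie in their charts, are pairwise disjoint, and are contained in $M_{b'}$.

2. Each point of the compact, possibly empty, set $S_p=\{|x|=r,\ y=0\}$ tends to $p$ as $s\to-\infty$. So $h<c$ on $S_p$, by (3). Move $b$ up towards $c$, keeping $b<c$, until $S_p\subset M_b$. By Lemma 1, this does not change $H_m^*(M_b)$.

3. The open set $M_b$ contains $S_p$, and $h(p)>b$. So we can choose $\varepsilon\in(0,r)$ such that
$$
\{|x|=r,\ |y|\le\varepsilon\}\subset M_b,\qquad \{|x|\le\varepsilon,\ |y|\le\varepsilon\}\cap M_b=\emptyset.\tag{7}
$$

Let $D$ be the disjoint union of the sets $D_p$, and $Y$ that of the sets $Y_p$. Consider
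$$
M_b\ \subset\ M_b\cup Y\ \subset\ M_b\cup D\ \subset\ M_{b'}.\tag{8}
$$

All four sets are trapping. Indeed, an orbit that starts in $D_p$ with $x=0$ stays in $D_p$. Along any other orbit starting in $D_p$, the norm $|y|$ does not increase, while $|x|$ increases until it equals $r$. At that moment the orbit lies in $M_b$ by (7), and it stays in $M_b$ afterwards. If the orbit started in $Y_p$, it remains in $Y_p$ until that moment.

The set $\overline Y$ contains no fixed point and $b\notin h(F)$, so Lemma 1 applies to the first inclusion in (8). Every fixed point with $h\le b'$ lies in $M_b\cup D$, so Lemma 1 also applies to the third inclusion.

For the middle inclusion, the second condition in (7) gives $(M_b\cup Y)\cap D=Y$. By excision,
$$
L^q:=H_m^q(M_b\cup D,\ M_b\cup Y)\cong\bigoplus_{p\in F,\ h(p)=c}H_m^q(D_p,Y_p).
$$
The exact sequence of this pair is (6), and Lemma 2 gives $\dim L^q$. ∎

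## 6. Proof of the theorem

The set $M_b$ is empty for $b<\min h$ and equals $M$ for $b>\max h$. Cross the finitely many values in $h(F)$ one at a time. By (6) and induction, all the groups $H^q_m(M_b)$ that occur are finite-dimensional.

Put $\rho_q=\operatorname{rank}\delta_q$ and $\rho_{-1}=0$. Exactness of (6) gives
$$
\dim L^q+\dim H_m^q(M_b)=\dim H_m^q(M_{b'})+\rho_q+\rho_{q-1}.
$$
Multiply by $t^q$, and sum over $q$ and over the critical levels. The intermediate sublevel sets cancel. What remains is the coefficient of $u^m$ in (2), where the coefficient of $u^m$ in $Q^-$ is the sum over the levels of $\sum_q\rho_qt^q\ge0$. Since $m$ was arbitrary, (2) is proved.

Reversing the circle action replaces $\lambda_k$ by $-\lambda_k$ and $n_p$ by $n-n_p$, and it replaces $u$ by $u^{-1}$ in the characters $E_p(u)$ and $H^q(u)$. Applying (2) to the reversed action and then substituting $u^{-1}$ for $u$ gives (1).

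Part 2 follows by taking the coefficient of $t^q$ in (1) and (2).

For part 3, set $t=-1$ in (2) and use
$$
-\frac{u^{\lambda}}{1-u^{\lambda}}=\frac1{1-u^{-\lambda}}
$$
for each of the $n-n_p$ positive weights. This gives the formula in the field $\mathbb C((u))$. Both sides lie in the subfield $\mathbb C(u)$, so it is an identity of rational functions. ∎

**Remark.** The argument uses only the holomorphic $\mathbb C^*$-action on $M$ and $E$, isolated fixed points, and a smooth function $h$ that satisfies (3) and has compact sets $\{h\le b\}$. Under these assumptions, with $M$ not necessarily compact or Kähler, it shows that $H^q_m(M_b)$ is finite-dimensional for every $b\notin h(F)$. It also proves (2) for $M_b$, with the sum taken over the fixed points in $M_b$. No pseudoconvexity of $M_b$ is needed.
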